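\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tcolorbox}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtcolorbox{algobox}{colback=red!5!white,colframe=red!50!black}
\newcommand{\Oof}{\mathcal{O}}
\newcommand{\e}{\varepsilon}

\title{A short proof of constant-round domination\\ on sparse graph classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Heydt, Kublenz, Ossona de Mendez,
Siebertz and Vigny: on graphs whose $1$-shallow minors have edge density at
most $\nabla_1$, and hence on classes of bounded expansion, a minimum
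dominating set can be approximated within a constant factor in a constant
number of LOCAL rounds. Following Picavet, call a vertex set hard if its
common neighborhood cannot be dominated by a few vertices outside the set.
Our algorithm returns the union of the inclusion-minimal hard sets, together
with the vertices whose neighborhood contains no hard set. It takes four
rounds, and its analysis consists of one edge count and one search tree. The
same two lemmas also lead to a short proof of the known factor $7+\e$ on
planar graphs.

\medskip\noindent
\textit{Keywords:} Dominating set, LOCAL model, bounded expansion, planar graphs.
\end{abstract}

\section{Introduction}

A set $D$ of vertices of a graph $G$ is dominating if each vertex outside $D$
is adjacent to a vertex of $D$. Computing the least size $\gamma(G)$ of such a
set is NP-hard, even for planar graphs~\cite{GJ}. On graphs of bounded
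degeneracy, a sequential algorithm can at least approximate it within a
constant factor~\cite{BU}.

We consider the problem in the LOCAL model. The vertices of $G$ are processors
with distinct identifiers. In each round they may send arbitrary messages to
their neighbors, and at the end each of them decides whether it belongs to the
solution. Kuhn et al.~\cite{KMW} proved that on general graphs a constant
number of rounds is not enough for a constant approximation factor. Dory et
al.~\cite{DGI} showed that this remains so on graphs of arboricity two.
Stronger forms of sparsity are therefore needed.

For planar graphs, Lenzen et al.~\cite{LPW} achieved the factor $130$ in
constantly many rounds. It was lowered to $52$~\cite{W14},
$11+\e$~\cite{HKOSV}, $8+\e$~\cite{W26}, $7+\e$~\cite{AS,Pic} and finally
$7$~\cite{ASW}, which is optimal~\cite{HLS}. The results of~\cite{AS,ASW}
extend to all classes that exclude a minor.

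A second line of work asks for which classes some constant factor is possible.
Positive answers were given for bounded genus~\cite{ASS}, for excluded
topological minors~\cite{CHWW}, and for the classes of bounded expansion of
Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{NO} in~\cite{KSV,HKOSV}. The main
theorem of Heydt et al.~\cite[Theorem~2.1]{HKOSV} needs only a bound on
$\nabla_1(G)$, the largest edge density of a $1$-shallow minor of $G$. Its
proof counts the \emph{pseudo-covers} of Czygrinow et al.~\cite{CHWW} and
chains them into \emph{domination sequences}, which are governed by a list of
size thresholds.

The work closest to ours is that of Picavet~\cite{Pic}, who obtains a much
better factor under the same hypothesis. He forms the hypergraph of all small
sets whose common neighborhood is hard to dominate from outside the set. He
reduces its degree with the sunflower lemma, and shows that a slightly
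enlarged minimum dominating set still meets all hyperedges after this
reduction. He then bounds the degrees into the set of remaining vertices,
passes to a smaller graph, and solves and rounds a linear program.

\section{Our contribution}

We give a simpler proof of the theorem of Heydt et al., in the following
explicit form.

\begin{theorem}\label{thm:main}
For every positive integer $\nabla_1$ there is a deterministic four-round LOCAL
algorithm that, on every graph $G$ with $\nabla_1(G)\le\nabla_1$, returns a
dominating set of size at most
\[
  2(2\nabla_1+1)(2\nabla_1)^{2\nabla_1}\cdot\gamma(G).
\]
\end{theorem}

As in~\cite{HKOSV}, the algorithm is given the number $\nabla_1$. The factor is
$\nabla_1^{\Oof(\nabla_1)}$, compared with $\nabla_1^{\Oof(\nabla_1^2)}$ there,
and the number of rounds does not depend on $\nabla_1$.

The algorithm has two phases. The first finds the inclusion-minimal hard sets
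and the set $R$ of vertices whose neighborhood contains no hard set. The second
selects all of these. In the analysis, an edge count shows that a set $Z$ of
size $\Oof(\gamma(G))$ dominates $G$ and meets every hard set
(Lemma~\ref{lem:Z}). A search tree of bounded size, grown from a vertex
$z\in Z$, then finds all minimal hard sets that contain $z$ and all neighbors
of $z$ in $R$ (Lemma~\ref{lem:tree}).

The hard sets, and the plan of meeting them with an enlarged dominating set and
treating the remaining vertices separately, are due to Picavet~\cite{Pic}. The
edge count is a variant of an argument of Lenzen et
al.~\cite[Lemma~6.3]{LPW}, which is also used in~\cite{ASS,HKOSV,ASW}. Bounded
search trees and nested common neighborhoods are familiar from parameterized
algorithms for domination~\cite{AG,PRS}, and nested common neighborhoods also
underlie domination sequences.

Our observation is that the \emph{minimal} hard sets already form a hypergraph
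of bounded degree, and that the tree which proves this also accounts for $R$.
In~\cite{HKOSV} and~\cite{Pic} the linear programs serve only to improve the
factor, so the relevant comparison is with the steps before them. Of those, we
dispense with pseudo-covers, domination sequences and their thresholds, and
with the sunflower reduction, the argument that it preserves a small hitting
set, and the separate analysis of residual degrees. The proof of
Theorem~\ref{thm:main} relies on no cited result and ends in
Section~\ref{sec:phase2}.

Heydt et al.\ also prove sharper bounds for $K_{3,t}$-free graphs and planar
graphs. To recover these too, in Section~\ref{sec:alt} we replace the second
phase by the primal-dual procedure of Dory et al.~\cite{DGI}. Below,
$\nabla_0(G)$ is the largest edge density of a subgraph of $G$.

\begin{theorem}\label{thm:sharp}
For all integers $1\le\nabla_0\le\nabla_1$ and every $0<\e\le1$ there is a
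deterministic LOCAL algorithm that, on every graph $G$ with
$\nabla_0(G)\le\nabla_0$ and $\nabla_1(G)\le\nabla_1$, returns a dominating set
of size at most $(2\nabla_0+1+\e)\gamma(G)$. For fixed $\nabla_1$ it takes
$\Oof(\e^{-1}\log(2/\e))$ rounds.
\end{theorem}

This factor is not new. Picavet~\cite{Pic} obtains it, also for non-integral
$\nabla_0$, in $\Oof(\e^{-4}\log^2(1/\e))$ rounds.

\section{Preliminaries}

Graphs are finite, simple and undirected. We denote open and closed
neighborhoods by $N(v)$ and $N[v]$. A set $C$ \emph{dominates} a set $X$ if $C$
meets $N[x]$ for each $x\in X$. The \emph{common neighborhood} of a nonempty
vertex set $A$ is
\[
  \Gamma(A)=\bigcap_{a\in A}N(a)=\{x : A\subseteq N(x)\}.
\]
It is disjoint from $A$, and $A\subseteq A'$ implies
$\Gamma(A')\subseteq\Gamma(A)$.

A \emph{$1$-shallow minor} of $G$ arises from a subgraph by contracting
pairwise disjoint stars and discarding loops and parallel edges. The maximum of
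$|E(H)|/|V(H)|$ over the nonempty subgraphs $H$ of $G$ is $\nabla_0(G)$, and
the maximum over its nonempty $1$-shallow minors is $\nabla_1(G)$. Thus
$\nabla_0(G)\le\nabla_1(G)$. Both are bounded on each class of bounded
expansion, by the definition of such classes.

\begin{tcolorbox}
Throughout, $G$ is the input graph, $D$ is a minimum dominating set of $G$, and
$\gamma=|D|$. The algorithm knows positive integers $\nabla_1$, $k$ and $s$
such that
\[
  \nabla_1(G)\le\nabla_1,\qquad k\ge2\nabla_1,\qquad K_{s,k+1}\not\subseteq G.
\]
For Theorem~\ref{thm:main} we take $s=k=2\nabla_1$.
\end{tcolorbox}

This choice is valid, since $K_{k,k+1}$ has edge density $k(k+1)/(2k+1)>k/2$.
Other values of $k$ and $s$ are used only in Section~\ref{sec:alt}.

\section{Phase 1: Finding the hard sets}

\subsection{Hard sets}

\begin{definition}
A \emph{substitute} for a nonempty set $A\subseteq V(G)$ is a set of at most
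$k$ vertices that is disjoint from $A$ and dominates $\Gamma(A)$. A nonempty
set is \emph{hard} if it has no substitute. A hard set is \emph{minimal} if
none of its proper subsets is hard.
\end{definition}

If $|\Gamma(A)|\le k$, then $\Gamma(A)$ is itself a substitute for $A$. This
applies whenever $|A|\ge s$, because $K_{s,k+1}\not\subseteq G$. Hence every
hard set has a common neighbor and fewer than $s$ elements.

\begin{algobox}
Every vertex $x$ lists the minimal hard sets contained in $N(x)$.\\
Let $R$ be the set of vertices $x$ such that $N(x)$ contains no hard set.
\end{algobox}

Three rounds suffice for this phase. After them, $x$ knows $N[y]$ for every $y$
at distance at most two from $x$. For a nonempty $A\subseteq N(x)$, it
therefore knows $\Gamma(A)$ and the sets $N[y]$ with $y\in\Gamma(A)$, and these
determine whether $A$ has a substitute.

\subsection{A small set that meets all hard sets}

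The next lemma is the only place where we contract edges.

\begin{lemma}\label{lem:Z}
There is a set $Z\supseteq D$ that meets every hard set and satisfies
\[
  |Z\setminus D|\le\frac{2\nabla_1}{k+1-2\nabla_1}\cdot\gamma .
\]
\end{lemma}

\begin{proof}
Assign to each vertex $y$ a vertex $f(y)\in D\cap N[y]$, with $f(y)=y$ for
$y\in D$. Let
\[
  B=\{v\notin D : |f(N(v))|>k\}\qquad\text{and}\qquad Z=D\cup B.
\]
Suppose that a nonempty set $A$ avoids $Z$, and take $v\in A$. Then $f(N(v))$
has at most $k$ elements, avoids $A$ as it lies in $D$, and dominates
$N(v)\supseteq\Gamma(A)$. So $A$ is not hard.

To bound $|B|$, contract the edge $\{y,f(y)\}$ for every $y\notin Z$. The
result is a $1$-shallow minor $H$ with vertex set $Z$. Only vertices with the
same value of $f$ are merged, and no vertex of $B$ is merged with another
vertex. Each $v\in B$ has $k+1$ neighbors in $G$ with distinct values of $f$,
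so its degree in $H$ is at least $k+1$. Therefore
\[
  (k+1)|B|\le2|E(H)|\le2\nabla_1(|B|+\gamma),
\]
which rearranges to the claimed bound.
\end{proof}

\section{Phase 2: Selecting the minimal hard sets}\label{sec:phase2}

\begin{algobox}
Let $D_1$ be the union of all minimal hard sets. Return $D_1\cup R$.
\end{algobox}

In a fourth round, every vertex notifies the members of the sets on its list.
Each hard set has a common neighbor, so the notified vertices are exactly those
of $D_1$. The output is a dominating set: if $x\notin R$, then $N(x)$ contains
a hard set, hence a minimal one, and so $x$ has a neighbor in $D_1$.

\subsection{The search tree}

\begin{lemma}\label{lem:tree}
For every vertex $z$ there is a set $T(z)$ of at most $2k^s$ vertices that
contains
\begin{enumerate}
\item every minimal hard set $M$ with $z\in M$, and
\item every vertex of $R\cap N[z]$.
\end{enumerate}
Moreover, $z$ belongs to at most $2k^s$ minimal hard sets.
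\end{lemma}

\begin{proof}
For each nonempty set $A$ that is not hard, fix a substitute $C(A)$, taking
$C(A)=\Gamma(A)$ when $|A|=s$. We grow a tree whose nodes are labeled with
vertex sets. The root has label $\{z\}$. If the label $A$ of a node is not hard
and $|A|\le s$, the node gets a child with label $A\cup\{c\}$ for each
$c\in C(A)$. Other nodes get no children. Let $T(z)$ be the union of all
labels.

As $C(A)$ avoids $A$, each child adds exactly one vertex to the label of its
parent. So the tree has depth at most $s$ and at most
$1+k+\dots+k^s\le2k^s$ nodes, and $|T(z)|\le2k^s$.

Let $M$ be a minimal hard set with $z\in M$, and let $A$ be a largest label
contained in $M$. Suppose that $A\ne M$. Then $A$ is not hard, and
$|A|<|M|<s$. The set $C(A)$ dominates $\Gamma(A)\supseteq\Gamma(M)$, but it is
not a substitute for $M$, so it contains a vertex $c\in M$. Now $A\cup\{c\}$ is
a larger label contained in $M$, a contradiction. Thus $M$ is a label. This
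proves the first item and the final assertion.

For the second item, let $x\in R$ be a neighbor of $z$, and let $A$ be a
largest label with $A\subseteq N(x)$ and $|A|\le s$. Then $x\in\Gamma(A)$, and
$A$ is not hard because $x\in R$. Suppose that $x\notin C(A)$. Then
$C(A)\ne\Gamma(A)$, so $|A|<s$. Since $C(A)$ dominates $x$, it contains a
neighbor $c$ of $x$, and the label $A\cup\{c\}$ contradicts the choice of $A$.
Hence $x\in C(A)\subseteq T(z)$.
\end{proof}

\subsection{Conclusion of the algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $s=k=2\nabla_1$. We have seen that $D_1\cup R$ is dominating and is
computed in four rounds. The set $Z$ of Lemma~\ref{lem:Z} has at most
$(k+1)\gamma$ vertices. Each minimal hard set contains some $z\in Z$, and each
vertex of $R$ lies in $N[z]$ for some $z\in D\subseteq Z$. By
Lemma~\ref{lem:tree},
\[
  D_1\cup R\subseteq\bigcup_{z\in Z}T(z),
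  \qquad\text{and so}\qquad
  |D_1\cup R|\le2k^k(k+1)\gamma.\qedhere
\]
\end{proof}

\section{Alternative Phase 2: Primal-dual selection}\label{sec:alt}

This section is not needed for Theorem~\ref{thm:main}. As in~\cite{Pic}, we
improve the factor by meeting each minimal hard set instead of selecting all of
it. The procedure and its analysis are adapted from Dory et al.~\cite{DGI}. We
use Hakimi's theorem~\cite{Hak}: if $\nabla_0(G)\le\nabla_0$ for an integer
$\nabla_0$, then $G$ has an orientation with all out-degrees at most
$\nabla_0$.

\subsection{The selection procedure}

\begin{tcolorbox}
With $\nabla_0$, $\nabla_1$ and $\e$ as in Theorem~\ref{thm:sharp}, let
\[
  \lambda=\frac1{2\nabla_0+1},\qquad \delta=\frac{\e\lambda}{6},\qquad
  s=\nabla_0+1,\qquad
  k=\max\bigl\{\nabla_0s,\ \lceil2\nabla_1(1+1/\delta)\rceil\bigr\}.
\]
\end{tcolorbox}

The graph $K_{s,k+1}$ has $\nabla_0(k+1)+(k+1)>\nabla_0(k+1+s)$ edges, so it is
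not a subgraph of $G$. Thus both lemmas apply, and Lemma~\ref{lem:Z} gives
$|Z|\le(1+\delta)\gamma$.

We run Phase~1 and create a \emph{demand} $M$ for each minimal hard set $M$,
and a demand $N[x]$ for each $x\in R$. Demands of different origin count as
different, even if they are equal as sets. The set $Z$ meets all demands, and
every set that meets all demands is dominating. By Lemma~\ref{lem:tree}, each
vertex lies in at most $4k^s$ demands. Let $m=\lceil\log_{1+\delta}(4k^s)\rceil$.

Each demand $e$ carries a weight $y_e$. The \emph{load} of a vertex is the
total weight of the demands that contain it.

\begin{algobox}
Start with $S=\emptyset$ and all weights equal to $\lambda(1+\delta)^{-m}$.
Repeat $m$ times:
\begin{itemize}
\item add to $S$ every vertex of load at least $1/(1+\delta)$, and then
\item multiply by $1+\delta$ the weight of every demand that $S$ does not meet.
\end{itemize}
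From each demand that $S$ still does not meet, put the vertex with the least
identifier into a set $U$. Return $S\cup U$.
\end{algobox}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
The output meets all demands, so it is dominating. One round after Phase~1,
each vertex knows the demands that contain it. Any two vertices of a demand are
at distance at most two, so an iteration takes two rounds. The total is $4+2m$
rounds, which is $\Oof(\e^{-1}\log(2/\e))$ for fixed $\nabla_1$.

All loads start at most $1$ and stay so, because only loads below
$1/(1+\delta)$ can grow. In the final state, let $Y_1$ be the total weight of
the demands met by $S$, and $Y_2$ that of the others. Since $Z$ meets every
demand,
\[
  Y_1+Y_2\le|Z|\le(1+\delta)\gamma.
\]
No weight exceeds $\lambda$, and the demands not met by $S$ have weight exactly
$\lambda$. Hence $|U|\le Y_2/\lambda$.

To bound $|S|$, orient $G$ with out-degrees at most $\nabla_0$. The total load
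of $S$ is at least $(1-\delta)|S|$, and it equals the sum of $y_e$ over the
pairs $(v,e)$ with $v\in e\cap S$. The pairs in which $e$ is the demand of an
out-neighbor $x\in R$ of $v$ contribute at most $\nabla_0\lambda|S|$. Each
demand occurs in at most $\nabla_0+1$ other pairs. Indeed, a hard set has fewer
than $s$ vertices, and for the demand of $x\in R$ the vertex $v$ must be $x$ or
an out-neighbor of $x$. Thus
\[
  (1-\delta-\nabla_0\lambda)|S|\le(\nabla_0+1)Y_1 .
\]
As $1-\nabla_0\lambda=(\nabla_0+1)\lambda\ge1/2$, the coefficient on the left
is at least $(1-2\delta)(\nabla_0+1)\lambda$. So
$|S|\le Y_1/((1-2\delta)\lambda)$. Using $\delta\le1/4$, we obtain
\[
  |S\cup U|\le\frac{1+\delta}{(1-2\delta)\lambda}\,\gamma
  \le\frac{1+6\delta}{\lambda}\,\gamma=(2\nabla_0+1+\e)\gamma.\qedhere
\]
\end{proof}

\subsection{Planar graphs}

Minors of planar graphs are planar, so Euler's formula gives $\nabla_1(G)\le3$
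for planar $G$. It also gives $\nabla_0(G)\le2$ if $G$ is in addition
triangle-free or outerplanar.

\begin{corollary}
For every $\e>0$, constantly many LOCAL rounds suffice to approximate a minimum
dominating set within a factor of $7+\e$ on planar graphs, and of $5+\e$ on
triangle-free planar graphs and on outerplanar graphs.
\end{corollary}

This implies the factor $11+\e$ of~\cite[Theorem~2.3]{HKOSV} and the bounds
given there for subclasses of planar graphs. The factor $6\nabla_1+3$ for
$K_{3,t}$-free graphs~\cite[Theorem~2.2]{HKOSV} follows from
Theorem~\ref{thm:sharp} with $\nabla_0=\nabla_1$ and $\e=1$.

\section{Conclusion}

We proved the theorem of Heydt et al.\ with a four-round algorithm and two
short lemmas. The search tree uses only an excluded biclique. Shallow minors
enter only through the small set that meets all hard sets. By the lower bound
of Dory et al.~\cite{DGI}, no set of size $\Oof(\gamma)$ with this property
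need exist if only $\nabla_0(G)$ is bounded.

The factor in Theorem~\ref{thm:main} is exponential in $\nabla_1$, whereas
Theorem~\ref{thm:sharp} reaches a linear factor with a number of rounds that
depends on $\nabla_1$. It would be interesting to know whether a polynomial
factor is possible in a number of rounds independent of $\nabla_1$.

\end{document}
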